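\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\DeclareMathOperator{\rk}{rk}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\ket}[1]{\lvert #1\rangle}

\title{Anticommuting Matrices and Euclidean Prices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A family of pairwise anticommuting complex $n\times n$ matrices has only logarithmically many invertible members. Hrube\v{s} conjectured that, for an arbitrary family, the ranks of the squares add up to $O(n\log n)$. We show that the largest possible sum is $n^{\sqrt2+o(1)}$. The lower bound follows from recent sum-of-squares identities. The upper bound improves on $O(n^2)$ and allows the squares to be unrelated to each other; its proof uses the Euclidean pricing theorem for tensors. More precisely, the exponents $(x,y)$ that can be approached by $n^x$ matrices with squares of rank at least $n^y$ fill the quarter disc $x^2+y^2\le 1$. We also treat higher powers: the largest sum of the ranks of the $m$-th powers is $n^{1+o(1)}$ exactly when $m$ tends to infinity with $n$. The examples come from vertex operators.
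\end{abstract}

\tableofcontents

\section{Introduction}

Clifford modules are described by matrices $e_1,\dots,e_k$ whose squares are nonzero scalars and which satisfy
\begin{equation}\label{anti}
e_ie_j+e_je_i=0\qquad\text{for } i\neq j .
\end{equation}
Such matrices must be large. In fact, any invertible complex $n\times n$ matrices satisfying \eqref{anti} obey $k\le 2\log n+1$ \cite{Newman,Shapiro}.\footnote{Throughout, $\log$ is the logarithm to base two.} Without invertibility the number $k$ can be linear in $n$, even if no square vanishes, as one sees by placing the matrices in different diagonal blocks. It is therefore natural to count each matrix with the rank of its square, or of a higher power, and to study
\begin{equation}\label{defF}
F_m(n)=\max\Big\{\sum_{i=1}^k\rk(e_i^m)\;:\;k\ge1,\ \ e_1,\dots,e_k\in \CC^{n\times n}\text{ satisfy \eqref{anti}}\Big\},\qquad m\ge2 .
\end{equation}

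This problem was posed by Hrube\v{s} \cite{H16}, who conjectured that $F_2(n)=O(n\log n)$. He proved three results in support of the conjecture. First, $F_n(n)=O(n\log n)$, which settles the case of diagonalizable matrices. Second, at most $O(n)$ of the squares are nonzero. Third, $k=O(\log n)$ if all the matrices have rank $n-O(n/\log n)$. The second result gives $F_2(n)=O(n^2)$, and we know of no earlier general bound with a smaller exponent.

The motivation came from Hurwitz's problem, which asks for the number of squares of bilinear forms needed to express a product of two sums of $r$ squares, and which is related to lower bounds for non-commutative circuits \cite{HWY}. Every such identity gives an anticommuting family whose squares all coincide (example \ref{ex:sos}). Over $\CC$, Hrube\v{s} later found identities with $O(r^{1.62})$ squares \cite{H24}, and these already contradict the conjecture. The identities with $r^{\sqrt2+o(1)}$ squares in \cite[Theorem 35]{Gaspers} give $F_2(n)\ge n^{\sqrt2-o(1)}$. In the other direction, the Euclidean pricing theorem of \cite{OAIa,OAIb} has led to exponential lower bounds for non-commutative circuits \cite{Raz}. As reported in \cite{Raz}, Liu and Sra have also used these techniques to obtain lower bounds for Hurwitz's problem.

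A bound for Hurwitz's problem does not bound $F_2(n)$, since the squares of a general family need not be proportional, or even have a common image. In this paper we treat general families, and prove that
\begin{equation}\label{mainintro}
\frac{n^{\sqrt2}}{(\log n)^{O(1)}}\;\le\; F_3(n)\;\le\;F_2(n)\;\le\; n^{\sqrt2}\,2^{O(\sqrt{\log n})}.
\end{equation}
This determines the exponent in Hrube\v{s}'s problem.

Section \ref{sec:prices} recalls the pricing theorem, which is the one deep result that we use without proof. In section \ref{sec:upper} we show that $k$ anticommuting matrices with squares of rank at least $\rho$ satisfy
\begin{equation}\label{circleintro}
\sqrt{(\log k)^2+(\log\rho)^2}\;\le\;\log n+6\sqrt{\min(\log k,\log\rho)}+8 .
\end{equation}
The main step replaces the $k$ different squares by a single one, at a cost that does not depend on $k$. In section \ref{sec:constr} we construct families from vertex operators. They show that \eqref{circleintro} is asymptotically sharp for every ratio of $\log k$ to $\log\rho$, and that $F_m(n)$ is polynomially superlinear for every fixed $m$. Finally, in section \ref{sec:beyond} we prove that the exponent of $F_m$ tends to $1$ as $m$ grows. Thus the $n$-th powers in Hrube\v{s}'s first result can be replaced by $m(n)$-th powers, up to a factor $n^{o(1)}$, if and only if $m(n)\to\infty$. The facts that we need about vertex algebras and partitions are collected in appendix \ref{app}.

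\section{Anticommuting Families and Tensors in Euclidean Space}\label{sec:prices}

The upper bounds of this paper hold over arbitrary fields, with characteristic two excluded where indicated. Ranks do not change under field extension, so we work over an algebraically closed field $\FF$. We write $[k]=\{1,\dots,k\}$, and $\ket{i}$ for the $i$-th standard basis vector.

\subsection{Families and composition formulas}

We call matrices $e_1,\dots,e_k$ satisfying \eqref{anti} an \emph{anticommuting family}. Each square $e_i^2$ commutes with every member of the family.

\begin{example}[Composition Formulas]\label{ex:sos}
An identity $(\sum_{i=1}^r x_i^2)(\sum_{a=1}^s y_a^2)=\sum_{c=1}^N f_c(x,y)^2$ with bilinear forms $f_c$ over $\CC$ is the same as a list of $N\times s$ matrices $A_1,\dots,A_r$ with $A_i^{\mathsf T}A_j+A_j^{\mathsf T}A_i=2\delta_{ij}\,\mathrm{id}$. The block matrices
\[
e_i=\begin{pmatrix}0&0&0\\ A_i&0&0\\ 0&A_i^{\mathsf T}&0\end{pmatrix}
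\]
anticommute and have a common square of rank $s$. Hence $F_2(N+2s)\ge rs$.
\end{example}

For any family, the entries $(e_je_i)_{\beta\alpha}$ form a tensor with four indices. It has rank at most $n$ as a matrix with rows $(i,\alpha)$ and columns $(j,\beta)$. Adding its copy with $i$ and $j$ exchanged leaves only the squares. We need an invariant that can detect a sum of two tensors having small rank across \emph{different} cuts.

\subsection{Euclidean prices}

\begin{definition}[Placed Tensor]
A \emph{placed tensor} is a tensor over $\FF$ together with a point of $\RR^D$, called a \emph{site}, for each of its factors. Factors at the same site are grouped into their tensor product. A \emph{local map} consists of one linear map on the grouped factor at each site. For a finite nonempty set $S\subset\RR^D$ we put
\[
\Delta_S(q)=\sum_{i=1}^q\ \bigotimes_{y\in S}\ket{i}_y,\qquad
\delta(S)=\sqrt{2\pi}\;\mathbb{E}\max_{y\in S}\langle g,y\rangle ,
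\]
where $g$ is a standard Gaussian vector. If $S$ has two points, $\Delta_S(q)$ is called a \emph{wire} of dimension $q$.
\end{definition}

The normalized mean width $\delta(S)$ depends only on the convex hull of $S$. It is the length if the hull is a segment, and half the perimeter if the hull is a planar polygon.

The following result is \cite[Theorem 1.1]{OAIa} and \cite[Theorem 3.1]{OAIb}. We use the formulation in \cite[Section 4.3, Theorems 1 and 2]{Raz}, where the price is described in terms of Strassen's asymptotic spectrum \cite{Strassen}.

\begin{theorem}[Euclidean Pricing]\label{thm:price}
For every $D\ge1$ there is a function $H$ on the tensors over $\FF$ placed in $\RR^D$, equal to $-\infty$ on zero tensors and finite and nonnegative on the others, with the following properties.
\begin{enumerate}
\item[\textup{(P1)}] $H(T\otimes U)=H(T)+H(U)$.
\item[\textup{(P2)}] Local maps do not increase $H$. Adjoining a factor $1\in\FF$ at any site does not change $H$.
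\item[\textup{(P3)}] $H(\Delta_S(q))=\delta(S)\log q$.
\item[\textup{(P4)}] If $T_1,\dots,T_K$ have the same format and placement, with sites in $S$, then
\[
H(T_1+\dots+T_K)\le\max_jH(T_j)+\delta(S)\log K .
\]
\end{enumerate}
\end{theorem}

We record two known consequences. The first is Bini's interpolation argument \cite{Bini}. We say that $T$ \emph{degenerates} to $U$ if some local map, whose entries are Laurent polynomials in a variable $\epsilon$, sends $T$ to a polynomial $T(\epsilon)=U+\epsilon U_1+\dots+\epsilon^dU_d$.

\begin{lemma}[Degenerations]\label{lem:deg}
If $T$ degenerates to $U$, then $H(U)\le H(T)$.
\end{lemma}

\begin{proof}
Interpolate $T(\epsilon)^{\otimes N}$ at $Nd+1$ nonzero values of $\epsilon$. This writes $U^{\otimes N}$ as a sum of $Nd+1$ images of $T^{\otimes N}$ under local maps. Hence $NH(U)\le NH(T)+\delta(S)\log(Nd+1)$, where $S$ is the set of sites. Divide by $N$ and let $N\to\infty$.
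\end{proof}

The second is the wire construction of \cite[Lemma 3.2]{OAIb}, as used in \cite[Claim 5.3]{Raz}.

\begin{lemma}[Two Hubs]\label{lem:hubs}
Let $A$ have a factor of dimension $d_y$ at each site $y$ of a disjoint union $S_1\sqcup S_2$. Suppose that $A$ has rank at most $n$ as a matrix across this partition. Then, for any two distinct points $u,v\notin S_1\cup S_2$,
\[
H(A)\le\sum_{y\in S_1}|y-u|\log d_y+\sum_{y\in S_2}|y-v|\log d_y+|u-v|\log n .
\]
\end{lemma}

\begin{proof}
Join each $y\in S_1$ to $u$, and each $y\in S_2$ to $v$, by a wire of dimension $d_y$. Join $u$ to $v$ by a wire of dimension $n$. The right-hand side is the price of the tensor product of these wires. Write $A=\sum_{c=1}^nP_c\otimes Q_c$ across the partition. Contracting the factor at $u$ with the coefficients of the $P_c$, and the factor at $v$ with those of the $Q_c$, produces $A$. Now apply (P2).
\end{proof}

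\section{The Ranks of Squares: Upper Bounds}\label{sec:upper}

The squares of a family are encoded by the tensor $\sum_i\ket{i}\ket{i}\otimes e_i^2$. If they coincide, this is a product of two wires, and its price is known. In general the second wire depends on the label $i$ of the first, and it can be brought to standard form only at a site that knows $i$.

\subsection{Sharing a label}

We pass the label to a third site with the help of an auxiliary tensor. The operation also produces a new wire, and in both of our applications the terms proportional to $\log k$ in its cost will cancel. The combination of a Fourier transform with a quadratic weight is borrowed from the separation argument for tensors of order three in \cite{OAImm}, and is related to the hashing step of \cite{CW}. We prove the version that we need.

\begin{lemma}[Sharing]\label{lem:share}
Let $S=\{y_1,y_2,y_3\}$ consist of three distinct sites, and let $T_1,\dots,T_k$ be placed tensors with a common format and placement. Put
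\[
T=\sum_{i=1}^k\ket{i}_{y_1}\ket{i}_{y_2}\otimes T_i,\qquad
T^+=\sum_{i=1}^k\ket{i}_{y_1}\ket{i}_{y_2}\ket{i}_{y_3}\otimes T_i .
\]
Then
\begin{equation}\label{share}
H(T)\ \ge\ H(T^+)+|y_1-y_2|\log k-\delta(S)\log(3k).
\end{equation}
\end{lemma}

\begin{proof}
Choose $M\in\{3k-1,3k\}$ that is nonzero in $\FF$, and a primitive $M$-th root of unity $\zeta$. By lemma \ref{lem:deg}, (P1) and (P3), it suffices to show that $T\otimes\Delta_S(M)$ degenerates to $T^+\otimes\Delta_{\{y_1,y_2\}}(k)$.

Let $r$ be the label of $\Delta_S(M)$. Apply the following maps, which leave the factors of the $T_i$ unchanged:
\begin{align*}
\text{at }y_1:&\qquad \ket{i}\ket{r}\longmapsto\sum_{p=1}^k\zeta^{r(p-2i)}\,\epsilon^{\,ip-i^2}\,\ket{i}\ket{p},\\
\text{at }y_2:&\qquad \ket{i}\ket{r}\longmapsto\sum_{q=1}^k\zeta^{-rq}\,\epsilon^{-iq}\,\ket{i}\ket{q},\\
\text{at }y_3:&\qquad \phantom{\ket{i}}\ket{r}\longmapsto\frac1M\sum_{g=1}^k\zeta^{2rg}\,\epsilon^{\,g^2}\,\ket{g}.
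\end{align*}
The sum over $r$ keeps exactly the terms for which $M$ divides $p-q+2(g-i)$. This integer has absolute value at most $3(k-1)<M$, so the surviving terms have $p-q=-2(g-i)$. On such a term the exponent of $\epsilon$ is
\[
g^2-i^2+i(p-q)=(g-i)^2 .
\]
It is nonnegative, and it vanishes exactly when $g=i$ and $p=q$. The constant term is therefore $T^+\otimes\sum_p\ket{p}_{y_1}\ket{p}_{y_2}$.
\end{proof}

\subsection{The circle inequality}

The argument needs only half of the relations \eqref{anti}, and it applies to commutators as well as anticommutators.

\begin{theorem}[Circle Inequality]\label{thm:circle}
Let $a_1,\dots,a_k,b_1,\dots,b_k$ be $n\times n$ matrices over any field, let $\lambda$ be a scalar, and put $c_{ij}=b_ja_i-\lambda a_ib_j$. Suppose that $c_{ij}=0$ for $i<j$, and that $\rk c_{ii}\ge\rho$ for all $i$, where $\rho$ is a positive integer. Then \eqref{circleintro} holds.

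In particular, \eqref{circleintro} holds for an anticommuting family with $\rk(e_i^2)\ge\rho$ for all $i$, in any characteristic other than two.
\end{theorem}

\begin{proof}
The last assertion is the case $a_i=b_i=e_i$, $\lambda=-1$. Write
\[
\kappa=\log k,\quad \sigma=\log\rho,\quad \nu=\log n,\quad R=\sqrt{\kappa^2+\sigma^2},\quad \mu=\min(\kappa,\sigma).
\]
We may assume that $R>0$. Choose linear maps $P:\FF^\rho\to\FF^n$ and $Q:\FF^n\to\FF^\rho$ such that every $Qc_{ii}P$ is invertible. This is possible because each of these $k$ conditions defines a nonempty Zariski open set. Regard a $\rho\times\rho$ matrix as a tensor with its input index at $y_3$ and its output index at $y_4$, and put
\[
T=\sum_{i,j}\ket{i}_{y_1}\ket{j}_{y_2}\otimes Qc_{ij}P,\qquad
y_1=-y_2=(1,0),\quad y_3=-y_4=(0,1).
\]
The four sites have mean width $2\sqrt2$, and $S=\{y_1,y_2,y_3\}$ has mean width $1+\sqrt2$.

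We first bound $H(T)$ from below. Only terms with $i\ge j$ occur in $T$. Scaling $\ket{i}_{y_1}$ by $\epsilon^i$ and $\ket{j}_{y_2}$ by $\epsilon^{-j}$ degenerates $T$ to its diagonal part $U=\sum_i\ket{i}\ket{i}\otimes Qc_{ii}P$. In the tensor $U^+$ of lemma \ref{lem:share}, the site $y_3$ holds both the label $i$ and the input index of $Qc_{ii}P$. A local map at $y_3$ can therefore replace each $Qc_{ii}P$ by the identity, which gives $\Delta_S(k)\otimes\Delta_{\{y_3,y_4\}}(\rho)$. Thus $H(U^+)\ge\delta(S)\kappa+2\sigma$. By lemma \ref{lem:deg} and \eqref{share},
\begin{equation}\label{lower}
H(T)\ \ge\ 2\kappa+2\sigma-(1+\sqrt2)\log3 .
\end{equation}

Next we bound $H(T)$ from above. Write $T=A+B$, where $A$ collects the terms $Qb_ja_iP$ and $B$ the terms $-\lambda Qa_ib_jP$. The tensor $A$ has rank at most $n$ across the partition $\{y_1,y_3\}\sqcup\{y_2,y_4\}$, and $B$ has rank at most $n$ across $\{y_2,y_3\}\sqcup\{y_1,y_4\}$. For $0<t\le\frac12$ let
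\[
u=(u_1,u_2)=\frac tR\,(\kappa,\sigma).
\]
Apply lemma \ref{lem:hubs} to $A$ with hubs $u,-u$, and to $B$ with their mirror images in the vertical axis. The two bounds are equal, so (P4) gives
\begin{equation}\label{upper}
H(T)\ \le\ 2\kappa|y_1-u|+2\sigma|y_3-u|+2\nu t+2\sqrt2 .
\end{equation}
Since $(1+\sqrt2)\log3+2\sqrt2<8$, comparing \eqref{lower} with \eqref{upper} yields
\begin{equation}\label{compare}
\kappa\,(1-|y_1-u|)+\sigma\,(1-|y_3-u|)\ \le\ \nu t+4 .
\end{equation}

Because $u_1,u_2\le\frac12$, we have $|y_1-u|\le1-u_1+u_2^2$ and $|y_3-u|\le1-u_2+u_1^2$. The left-hand side of \eqref{compare} is therefore at least
\[
tR-t^2\,\frac{\kappa\sigma(\kappa+\sigma)}{R^2}\ \ge\ tR-2t^2\mu .
\]
Hence $R\le\nu+2t\mu+4/t$. If $\mu\ge8$, take $t=\sqrt{2/\mu}$ to get $R\le\nu+4\sqrt{2\mu}$. Otherwise take $t=\frac12$ to get $R\le\nu+\mu+8$. In both cases $R\le\nu+6\sqrt\mu+8$.
\end{proof}

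For $\rho=1$ the theorem says that an anticommuting family has at most $2^8n$ nonzero squares, in agreement with \cite{H16}. Using all values of $\rho$ we obtain the upper bound in \eqref{mainintro}.

\begin{theorem}[Sum of Ranks]\label{thm:sum}
In any characteristic other than two, every anticommuting family of $n\times n$ matrices with $n\ge2$ satisfies
\[
\sum_i\rk(e_i^2)\ \le\ n^{\sqrt2}\,2^{O(\sqrt{\log n})},
\]
with an absolute implied constant.
\end{theorem}

\begin{proof}
Let $\rho_1\ge\dots\ge\rho_k\ge1$ be the nonzero ranks of the squares, so that $k\le2^8n$. Apply theorem \ref{thm:circle} to the first $j$ matrices, with $\rho=\rho_j\le n$. By the Cauchy--Schwarz inequality,
\[
\log(j\rho_j)\ \le\ \sqrt2\,\big(\log n+6\sqrt{\log n}+8\big).
\]
Call the right-hand side $\log B$. Then $\sum_j\rho_j\le B\sum_{j\le k}1/j\le B\,(1+\ln(2^8n))$.
\end{proof}

Hrube\v{s}'s third result concerns matrices whose rank is very close to $n$. The circle inequality gives a subpolynomial bound on $k$ as soon as the ranks exceed $n/2$ by a constant factor.

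\begin{corollary}[Matrices of Linear Rank]\label{cor:linear}
Fix $0<c\le1$. In any characteristic other than two, an anticommuting family with $\rk(e_i^2)\ge cn$ for all $i$ has at most $2^{O_c((\log n)^{2/3})}$ members. This applies in particular if $\rk e_i\ge(1+c)n/2$ for all $i$.
\end{corollary}

\begin{proof}
Take $\rho=\lceil cn\rceil$ and use the notation of the proof of theorem \ref{thm:circle}. We have $\nu-\log(1/c)\le\sigma\le\nu$ and $\kappa\le\nu+8$. For $\kappa,\nu\ge1$ it follows that
\[
\kappa^2\le(\nu+6\sqrt\kappa+8)^2-\sigma^2\le\big(6\sqrt\kappa+8+\log(1/c)\big)\big(2\nu+6\sqrt\kappa+8\big)=O_c(\nu\sqrt\kappa).
\]
The last assertion follows from $\rk(e_i^2)\ge2\rk e_i-n$.
\end{proof}

\section{Constructions from Vertex Operators}\label{sec:constr}

We now work over $\CC$ and construct families in which a prescribed power has large rank. For squares and $k\approx\rho$, the exponent that we obtain is that of \cite[Theorem 35]{Gaspers}, whose proof also rests on the growth of the partition function. Our construction covers all ratios of $\log k$ to $\log\rho$, and all powers.

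Let $\VV=\bigoplus_{L\ge0}\VV_L$ be the Heisenberg vertex algebra of rank one. The dimension of $\VV_L$ is the number $\mathsf p(L)$ of partitions of $L$, and $\VV_0$ is spanned by the vacuum $\mathbf 1$. Each $a\in\VV_h$ has modes $a_{(p)}:\VV_L\to\VV_{L+h-1-p}$ for $p\in\mathbb Z$, and these satisfy \cite{FHL,Kac}
\begin{equation}\label{comm}
[a_{(p)},b_{(q)}]=\sum_{j\ge0}\binom pj\,(a_{(j)}b)_{(p+q-j)},\qquad \mathbf 1_{(p)}=\delta_{p,-1}\,\mathrm{id}.
\end{equation}
Fix $h\ge1$ and put $N=2h-1$. For $a,b\in\VV_h$ the grading forces
\begin{equation}\label{form}
a_{(j)}b=0\quad(j>N),\qquad a_{(N)}b=\langle a,b\rangle\,\mathbf 1
\end{equation}
for some bilinear form $\langle\,,\rangle$ on $\VV_h$. This form is symmetric, and for $h\ge2$ its rank is at least $\mathsf p(h)/(h+1)$; see lemma \ref{lem:form}.

\subsection{From commutators to anticommutators}

\begin{example}[The Oscillator]
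Let $h=1$, and let $\alpha\in\VV_1$ be the generator, so that $[\alpha_{(1)},\alpha_{(-1)}]=1$. If $t_1,t_{-1}$ generate an exterior algebra, then $e=\alpha_{(1)}\otimes t_1+\alpha_{(-1)}\otimes t_{-1}$ satisfies $e^2=1\otimes t_1t_{-1}$. The exterior coefficients have turned a commutator into a square.
\end{example}

For larger $h$ we impose relations on the exterior coefficients that remove the terms with $j<N$ from \eqref{comm}. We specify them dually, by a Laurent polynomial that vanishes to order $N$ on the diagonals, as Laughlin's wave function does \cite{Laughlin}.

\begin{construction}\label{constr}
Let $l\ge1$, let $s_l$ be the $l$-th elementary symmetric polynomial, and put
\[
\psi(z_1,\dots,z_{2l})=s_l(z_1^{-1},\dots,z_{2l}^{-1})\ \prod_{i}z_i^{-N(l-1)}\prod_{i<j}(z_i-z_j)^N .
\]
Since $N$ is odd, $\psi$ is antisymmetric. Its exponents lie in the set $I$ of integers $p$ with $-1-N(l-1)\le p\le Nl$, and $|I|\le4hl$.

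Let $\Lambda$ be the exterior algebra on generators $t_p$, $p\in I$. Define a linear form $\tau$ on $\Lambda$, zero outside degree $2l$, by letting $\tau(t_{p_1}\cdots t_{p_{2l}})$ be the coefficient of $z_1^{p_1}\cdots z_{2l}^{p_{2l}}$ in $\psi$. Let $\mathcal A$ be the quotient of $\Lambda$ by the graded ideal $\{\xi:\tau(\xi\Lambda)=0\}$. For $a\in\VV_h$ define an operator on $\VV\otimes\mathcal A$ by
\[
e(a)=\sum_{p\in I}a_{(p)}\otimes t_p .
\]
\end{construction}

\begin{lemma}[Clifford Relations]\label{lem:cliff}
There is an element $E\in\mathcal A$ of degree two with $E^l\ne0$ such that
\[
e(a)e(b)+e(b)e(a)=\langle a,b\rangle\,(1\otimes E)\qquad\text{for all }a,b\in\VV_h .
\]
\end{lemma}

\begin{proof}
Put $R_{j,r}=\sum_{p+q=r}\binom pj\,t_pt_q$, with $p,q\in I$. Since the $t_p$ anticommute, \eqref{comm} gives
\begin{equation}\label{expand}
e(a)e(b)+e(b)e(a)=\sum_{p,q}[a_{(p)},b_{(q)}]\otimes t_pt_q=\sum_{j\ge0}\sum_r(a_{(j)}b)_{(r-j)}\otimes R_{j,r}.
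\end{equation}
The number $\tau(R_{j,r}\,t_{p_3}\cdots t_{p_{2l}})$ is the coefficient of $w^{r-j}z_3^{p_3}\cdots z_{2l}^{p_{2l}}$ in $\frac1{j!}\,\partial_{z_1}^j\psi\big|_{z_1=z_2=w}$. This vanishes for $j<N$, so $R_{j,r}=0$ in $\mathcal A$ for those $j$. By \eqref{form} and the formula for $\mathbf 1_{(p)}$, the only term left in \eqref{expand} has $j=N$ and $r=N-1$. This proves the relation with $E=R_{N,N-1}$.

In the same way, $\tau(E^l)$ is obtained by dividing $\psi$ by $\prod_i(z_{2i-1}-z_{2i})^N$, setting $z_{2i-1}=z_{2i}=w_i$, and taking the coefficient of $(w_1\cdots w_l)^{-1}$. It is therefore the constant term of
\[
\prod_{i<j}\Big(\frac{(w_i-w_j)^2}{w_iw_j}\Big)^{2N}\cdot\; w_1\cdots w_l\;s_l(w_1^{-1},w_1^{-1},\dots,w_l^{-1},w_l^{-1}).
\]
The expression after the dot is the constant term in $x$ of $\prod_i(w_i/x+2+x/w_i)$. So $\tau(E^l)$ is the average of
\[
\prod_{i<j}|w_i-w_j|^{4N}\ \prod_i|w_i+x|^2
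\]
over the torus $|w_1|=\dots=|w_l|=|x|=1$. This average is positive.
\end{proof}

\subsection{Finite-dimensional families}

\begin{proposition}\label{prop:family}
Let $h\ge2$, $L\ge0$ and $l\ge1$. There is an anticommuting family of $k\ge\mathsf p(h)/(h+1)$ complex matrices of size at most
\begin{equation}\label{size}
2\,(4hl+1)^{2l}\,(L+l^2h+1)\;\mathsf p(L+l^2h)
\end{equation}
such that $\rk(e_i^{2l+1})\ge\mathsf p(L)$ for all $i$.
\end{proposition}

\begin{proof}
Let $W\subset\VV\otimes\mathcal A$ be the smallest subspace that contains $\VV_L\otimes1$ and is stable under all $e(a)$. Suppose that $t_{p_1}\cdots t_{p_j}\ne0$ in $\mathcal A$. Then $j\le2l$, and $p_1,\dots,p_j$ are the first $j$ exponents of some monomial of $\psi$. Hence
\[
p_1+\dots+p_j\ \ge\ N\binom j2-jN(l-1)-\min(j,l).
\]
A product of modes with these indices raises the degree in $\VV$ by
\[
\sum_{i=1}^j(h-1-p_i)\ \le\ \frac N2\,j(2l-j)+\min(j,l)-\frac j2\ \le\ \frac{Nl^2+l}2\ \le\ l^2h .
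\]
Thus $W\subset\VV_{\le L+l^2h}\otimes\mathcal A$. Since $\dim\mathcal A\le(4hl+1)^{2l}$, the dimension of $W$ is at most half of \eqref{size}.

Choose $a_1,\dots,a_k\in\VV_h$ with $\langle a_i,a_j\rangle=2\delta_{ij}$, where $k$ is the rank of the form, and let $f_i$ be the restriction of $e(a_i)$ to $W$. By lemma \ref{lem:cliff}, the $f_i$ anticommute and $f_i^{2l}=1\otimes E^l$ is injective on $\VV_L\otimes1$. Finally, on $W\oplus W$ put
\[
e_i=\begin{pmatrix}f_i&0\\ 1&-f_i\end{pmatrix}.
\]
Then $e_ie_j+e_je_i$ is block diagonal, with both blocks equal to $f_if_j+f_jf_i$. So the $e_i$ anticommute, and the lower left block of $e_i^{2l+1}$ is $f_i^{2l}$.
\end{proof}

\begin{theorem}[Lower Bounds]\label{thm:lower}
Let $m\ge2$ and $l=\lfloor m/2\rfloor$. Then, as $n\to\infty$,
\[
F_m(n)\ \ge\ n^{\sqrt{1+1/l^2}}\,(\log n)^{-O_m(1)} .
\]
\end{theorem}

\begin{proof}
Take $L=l^4h$ in proposition \ref{prop:family}, where $h$ is the largest integer for which \eqref{size} is at most $n$, and pad the matrices with zeros. By \eqref{HR},
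\[
\log n=\gamma\,l\sqrt{(l^2+1)h}+O_l(\log h),\qquad
\log\big(k\,\mathsf p(L)\big)\ge\gamma\,(l^2+1)\sqrt h-O_l(\log h).
\]
Since $m\le2l+1$, we have $F_m(n)\ge k\,\mathsf p(L)$. Also $\log h=O_l(\log\log n)$, and the claim follows.
\end{proof}

Theorems \ref{thm:sum} and \ref{thm:lower} together prove \eqref{mainintro}. The same examples show that the whole circle is attained.

\begin{corollary}[The Quarter Disc]
Let $x,y\ge0$. There are anticommuting families of $n^{x-o(1)}$ complex $n\times n$ matrices, all with nonzero squares of rank at least $n^{y-o(1)}$, if and only if $x^2+y^2\le1$.
\end{corollary}

\begin{proof}
Necessity follows from theorem \ref{thm:circle}. If $x,y>0$ and $x^2+y^2<1$, apply proposition \ref{prop:family} with $l=1$, $h=\lceil(x\log n/\gamma)^2\rceil$ and $L=\lceil(y\log n/\gamma)^2\rceil$. By \eqref{HR}, this gives $n^{x-o(1)}$ matrices with squares of rank at least $n^{y-o(1)}$. Their size is at most $n^{\sqrt{x^2+y^2}+o(1)}$, which is less than $n$ for large $n$. The remaining points are limits of these.
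\end{proof}

\section{Beyond Squares}\label{sec:beyond}

The exponent in theorem \ref{thm:lower} exceeds $1$ for every $m$, but tends to $1$. We now show that the true exponent does the same. If the high powers have large total rank, then many long products of squares are nonzero. Each factor of such a product supplies a pair of indices, and we place different pairs along orthogonal directions.

\subsection{Products of commuting matrices}

\begin{lemma}[Many Nonzero Products]\label{lem:products}
Let $E_1,\dots,E_k$ be commuting $n\times n$ matrices, let $l$ be a power of two, and put $\lambda=\frac1n\sum_i\rk(E_i^l)$. Then $E_{i_1}\cdots E_{i_l}\ne0$ for at least $(\lambda/4)^l$ sequences $(i_1,\dots,i_l)\in[k]^l$.
\end{lemma}

\begin{proof}
We first show that any finite list of $n\times n$ matrices $X_\alpha$ satisfies
\begin{equation}\label{block}
\sum_{\alpha,\beta}\rk(X_\alpha X_\beta)\ \ge\ \frac{\Sigma^2}{4n},\qquad\text{where }\Sigma=\sum_\alpha\rk(X_\alpha^2).
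\end{equation}
If $\Sigma\le2n$, the diagonal terms suffice. Otherwise keep each $\alpha$ independently with probability $\pi=2n/\Sigma$. The block matrix $(X_\alpha X_\beta)$ on the retained indices is a block column times a block row, so it has rank at most $n$. Its rank is at least the sum of the ranks of its diagonal blocks minus the sum of the ranks of its other blocks. Taking expectations gives $n\ge\pi\Sigma-\pi^2\sum_{\alpha\ne\beta}\rk(X_\alpha X_\beta)$, which implies \eqref{block}.

For a sequence $J$ of indices let $E_J$ be the corresponding product. For $s=1,2,4,\dots,l$ put
\[
f(s)=\frac1{4n}\sum_{J\in[k]^s}\rk\big(E_J^{\,l/s}\big).
\]
For $s<l$, inequality \eqref{block} applied to the commuting matrices $E_J^{\,l/(2s)}$ gives $f(2s)\ge f(s)^2$. Hence $f(l)\ge f(1)^l=(\lambda/4)^l$. Each nonzero product contributes at most $1$ to $f(l)$.
\end{proof}

The nonzero products may be sparse among all products. After fixing some of the factors and passing to a subfamily, they become dense.

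\begin{lemma}[A Dense Subfamily]\label{lem:dense}
Let $0<\eta\le1$, let $s,b$ be positive integers, and let $l\ge4sb/\eta$ be a power of two. Let $E_1,\dots,E_k$ be commuting $n\times n$ matrices with $k\le n^2$ and $\sum_i\rk(E_i^l)\ge n^{1+\eta}$. Suppose that $d=n^{\eta/2}/(4l)$ is at least $1$. Then there are a product $Y$ of some of the $E_i$, possibly empty and with repetitions allowed, and a set $X\subset[k]$ with $|X|\ge d$, such that
\[
YE_J\neq0\quad\text{for at least }\ n^{-2s/b}\,|X|^s\ \text{ sequences }J\in X^s .
\]
\end{lemma}

\begin{proof}
Call a monomial in commuting variables $x_1,\dots,x_k$ \emph{live} if its value at $(E_1,\dots,E_k)$ is nonzero. Divisors of live monomials are live. Let $M_t$ be the number of live monomials of degree $t$. Lemma \ref{lem:products} gives $M_l\ge(n^\eta/4)^l/l!$, while $M_{sb}\le n^{2sb}\le n^{\eta l/2}$. So $M_l/M_{sb}\ge d^{\,l}$, and there is a $t$ with $sb<t\le l$ and $M_t\ge d\,M_{t-1}$.

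Start with the set of all live monomials of degree $t$. Whenever a monomial of degree $t-1$ divides at least one, but fewer than $d$, of the remaining members, delete those members. Fewer than $d\,M_{t-1}$ members are deleted in all, so a nonempty set $\mathcal F$ remains.

For a monomial $\omega$ of degree less than $t$ that divides a member of $\mathcal F$, put
\[
N(\omega)=\{i:\ \omega x_i\text{ divides a member of }\mathcal F\}.
\]
These sets shrink when $\omega$ is replaced by a multiple. By construction they have at least $d$ elements in degree $t-1$, and hence in every lower degree. Let $d_j$ be the minimum of $|N(\omega)|$ over such monomials of degree $j$. Then
\[
n^2\ge d_0\ge d_1\ge\dots\ge d_{sb}\ge d\ge1 .
\]
Consequently $d_{j+s}\ge n^{-2/b}d_j$ for some $j\in\{0,s,\dots,(b-1)s\}$.

Choose $\omega$ of degree $j$ with $|N(\omega)|=d_j$. Let $Y$ be its value and let $X=N(\omega)$. Choosing successively $j_1\in N(\omega)$, $j_2\in N(\omega x_{j_1})$, and so on, produces at least $d_{j+s}^{\,s}$ sequences $J\in X^s$ with $YE_J\ne0$.
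\end{proof}

\subsection{High powers}

\begin{theorem}[High Powers]\label{thm:high}
For every $\eta>0$ there is an $m$ with the following property. For all sufficiently large $n$, every anticommuting family of $n\times n$ matrices, in any characteristic other than two, satisfies $\sum_i\rk(e_i^m)<n^{1+\eta}$.
\end{theorem}

\begin{proof}
Assume that $\eta\le1$, and fix an integer $s>(16/\eta)^2$. Let $y_1,\dots,y_s$ be the standard basis of $\RR^s$, and put $\delta=\delta(\{\pm y_1,\dots,\pm y_s\})$. Fix an integer $b>16s\delta/\eta$ and a power of two $l\ge4sb/\eta$, and let $m=2l$. All implied constants below depend only on $\eta$.

Suppose that $n$ is large and that some family has $\sum_i\rk(e_i^m)\ge n^{1+\eta}$. Discard the members whose square is zero. Then $k\le2^8n\le n^2$, so lemma \ref{lem:dense} applies to $E_i=e_i^2$ and provides $Y$ and $X$. Put $\kappa=\log|X|$ and $\nu=\log n$, so that
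\begin{equation}\label{kappalow}
\kappa\ \ge\ \eta\nu/2-O(1).
\end{equation}
Let $\mathcal G=\{J\in X^s:YE_J\neq0\}$. Choose a general vector $v$ and a general linear form $w$, so that $c_J=w(YE_Jv)$ is nonzero exactly for $J\in\mathcal G$. Consider the placed tensor
\[
T=\sum_{J=(j_1,\dots,j_s)\in X^s}c_J\ \bigotimes_{t=1}^s\ket{j_t}_{y_t}\ket{j_t}_{-y_t}.
\]

To bound $H(T)$ from above, let $A$ be the tensor with entries
\[
w\big(Y\,e_{j'_1}\cdots e_{j'_s}\;e_{j_s}\cdots e_{j_1}v\big),
\]
where $j_t\in X$ is the index at $y_t$ and $j'_t\in X$ the index at $-y_t$. Symmetrize in the pairs $(j_t,j_t')$ one at a time, starting with the innermost pair. Each step produces a factor $2\delta_{j_tj'_t}E_{j_t}$, which commutes with all the matrices. Hence $2^sT$ is the sum of the $2^s$ tensors obtained from $A$ by exchanging the two indices in some of the pairs.

Cutting the word in the middle shows that $A$ has rank at most $n$ across the partition $\{y_t\}\sqcup\{-y_t\}$. Apply lemma \ref{lem:hubs} with hubs $\pm u$, where $u=\frac1s\sum_ty_t$. Since $|u|=1/\sqrt s$ and $|y_t-u|=\sqrt{1-1/s}\le1-\frac1{2s}$, we get $H(A)\le(2s-1)\kappa+2\nu/\sqrt s$. Reflected hubs give the same bound for the other summands. By (P4),
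\begin{equation}\label{highupper}
H(T)\ \le\ (2s-1)\kappa+2\nu/\sqrt s+O(1).
\end{equation}

To bound $H(T)$ from below, apply lemma \ref{lem:share} successively to the triples $\{y_t,-y_t,0\}$. Each triple has mean width $2=|y_t-(-y_t)|$, so each application loses at most $2\log3$. Thus $H(T)\ge H(\widetilde T)-O(1)$, where
\[
\widetilde T=\sum_{J\in\mathcal G}c_J\,\ket{J}_0\otimes\bigotimes_{t=1}^s\ket{j_t}_{y_t}\ket{j_t}_{-y_t}.
\]
For $\mathcal B\subset X^s$ put $T_{\mathcal B}=\sum_{J\in\mathcal B}\bigotimes_t\ket{j_t}_{y_t}\ket{j_t}_{-y_t}$. If $\mathcal B\subset\mathcal G$, then a linear form at the origin sends $\widetilde T$ to $T_{\mathcal B}$. Identify $X$ with a cyclic group. A translation of $X^s$ is a relabelling at each site, so $H(T_{\mathcal B})\le H(\widetilde T)$ whenever $\mathcal B$ lies in a translate of $\mathcal G$.

The set $\mathcal G$ has density at least $n^{-2s/b}$ in $X^s$. By the union bound,
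\[
K=\big\lceil n^{2s/b}\,(1+s\ln|X|)\big\rceil
\]
random translates of $\mathcal G$ cover $X^s$ with positive probability. Partition $X^s$ into subsets of $K$ such translates. The tensor $T_{X^s}$ is a product of $s$ wires of length two, so (P4) gives $2s\kappa\le H(\widetilde T)+\delta\log K$. Therefore
\begin{equation}\label{highlower}
H(T)\ \ge\ 2s\kappa-(2s\delta/b)\,\nu-O(\log\nu).
\end{equation}
Combining \eqref{highupper} and \eqref{highlower}, we obtain
\[
\kappa\ \le\ \Big(\frac2{\sqrt s}+\frac{2s\delta}b\Big)\nu+O(\log\nu)\ \le\ \eta\nu/4+O(\log\nu).
\]
For large $n$ this contradicts \eqref{kappalow}.
\end{proof}

The function $F_m(n)$ is at least $n$ and does not increase with $m$. Theorems \ref{thm:lower} and \ref{thm:high} therefore give the following.

\begin{corollary}
For any integers $m(n)\ge2$, one has $F_{m(n)}(n)=n^{1+o(1)}$ if and only if $m(n)\to\infty$.
\end{corollary}

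\begin{remark}
We have determined the exponent of $F_m$ exactly only for $m=2$ and $m=3$, and we do not claim that theorem \ref{thm:lower} is sharp for $m\ge4$. We also do not know the true size of the subpolynomial factor in \eqref{mainintro}, or the best exponent in corollary \ref{cor:linear}.
\end{remark}

\appendix

\section{The Heisenberg Vertex Algebra and Partitions}\label{app}

The underlying space of $\VV$ is the polynomial ring $\CC[\alpha_{-1},\alpha_{-2},\dots]$, with $\alpha_{-j}$ of degree $j$. For $j>0$ the mode $\alpha_{j}$ acts as $j\,\partial/\partial\alpha_{-j}$, and $\alpha_0=0$. By the theorem of Hardy and Ramanujan \cite{HR},
\begin{equation}\label{HR}
\log\dim\VV_L=\log\mathsf p(L)=\gamma\sqrt L+O(\log(L+2)),\qquad \gamma=\frac{\pi\sqrt{2/3}}{\ln2}.
\end{equation}

We use two further standard facts \cite{FHL,Kac}, in which $L_{\pm1}$ are the usual Virasoro operators. The first is skew-symmetry:
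\[
a_{(p)}b=\sum_{j\ge0}\frac{(-1)^{p+j+1}}{j!}\,L_{-1}^j\big(b_{(p+j)}a\big).
\]
The second is the invariance of the bilinear form $(\,,)$ on $\VV$ for which $(\mathbf 1,\mathbf 1)=1$ and $\alpha_j$ is adjoint to $-\alpha_{-j}$. The monomials are orthogonal for this form and have nonzero norms, so it is nondegenerate on each $\VV_h$. For $a\in\VV_h$ with $L_1a=0$, invariance reads
\begin{equation}\label{inv}
(a_{(p)}u,v)=(-1)^h\,(u,a_{(2h-2-p)}v).
\end{equation}

\begin{lemma}\label{lem:form}
The form $\langle\,,\rangle$ on $\VV_h$ defined by \eqref{form} is symmetric. For $h\ge2$ its rank is at least $\mathsf p(h)/(h+1)$.
\end{lemma}

\begin{proof}
For $p=2h-1$, only the term $j=0$ survives in the skew-symmetry formula. This proves that the form is symmetric.

Taking $p=-1$ and $u=\mathbf 1$ in \eqref{inv} shows that $\langle a,b\rangle=(-1)^h(a,b)$ whenever $L_1a=0$. So the radical of $\langle\,,\rangle$ meets the kernel of $L_1:\VV_h\to\VV_{h-1}$ trivially, and the rank is at least $\mathsf q(h)=\mathsf p(h)-\mathsf p(h-1)$.

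The number $\mathsf q(j)$ counts the partitions of $j$ with no part equal to $1$. It is positive and nondecreasing for $j\ge2$, as one sees by increasing the largest part, and $\mathsf q(0)=1$, $\mathsf q(1)=0$. Hence $\mathsf p(h)=\sum_{j=0}^h\mathsf q(j)\le(h+1)\,\mathsf q(h)$.
\end{proof}

\end{document}
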